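\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}

\begin{document}

\title[On a new family of commutative semifields]{On a new family of commutative semifields and its isotopy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be an odd prime power, $\rho$ a nontrivial automorphism of $\F_{q^2}$ of odd order, and $a\in\F_{q^2}$ a nonsquare. The map
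$$(x,y)\mapsto\big(x^{1+\rho}+a\bar y^{1+\rho},\ \Tr(\bar a xy^{\rho}),\ \Tr(x^{\rho}y)\big)$$
is shown to be planar, and the resulting commutative semifields of order $q^4$ are classified up to isotopy. Bierbrauer's binomials, which require $q\equiv1\pmod 4$, account for a single value of an explicit invariant. The other values give new commutative semifields of order $p^n$ for every odd prime $p$ and every multiple $n$ of $4$ that is not a power of $2$. It is also observed that the exponent $1/4$ in the Weil criterion for exceptional planar polynomials is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Finite semifields lie at the meeting point of nonassociative algebra, finite geometry and coding theory. Let $V$ and $W$ be $\F_p$-spaces of the same finite order. A \emph{presemifield} is a biadditive product $*:V\times V\to W$ without zero divisors. Two biadditive products $*$ and $*'$ are \emph{isotopic} if there are additive bijections $\alpha,\beta,\gamma$ with
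\begin{equation}\label{eq:isotopy}
\alpha(v)*'\beta(w)=\gamma(v*w)\quad\text{for all }v,w.
\end{equation}
Every presemifield is isotopic to a semifield, and isotopy classes correspond to isomorphism classes of the associated projective planes \cite{Knuth}. For $p$ odd, commutative presemifields are the polarizations
$$v*w=f(v+w)-f(v)-f(w)$$
of the quadratic maps $f:V\to W$ that are \emph{planar}, meaning that $v\mapsto f(v+w)-f(v)$ is bijective for each $w\neq0$. Equivalently, the quadratic form $\mu\circ f$ has trivial radical for every nonzero linear form $\mu$ on $W$.

Commutative semifields abound in characteristic two \cite{Kantor1}. In odd characteristic they are scarce, and finding further families is a long-standing problem \cite{Kantor1,Kantor2}. For over fifty years, the only proper families available for all odd $p$ were those of Dickson \cite{Dickson} and Albert \cite{Albert}, the constructions in \cite{CG,CM,DY,Ganley,PW} being confined to $p=3$. They were joined by the families of Zha, Kyureghyan and Wang \cite{ZKW}, Budaghyan and Helleseth \cite{BH}, and Zhou and Pott \cite{ZP}. More recently, G\"olo\u{g}lu and K\"olsch found a family with exponentially many isotopy classes \cite{GK1}, and another one arising from bijections of the projective plane \cite{GK2}.

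One further family is of special interest here. Let $q=p^m$, and let $2m/\gcd(2m,s)$ be odd. Bierbrauer \cite{Bierbrauer} proved that the binomial
\begin{equation}\label{eq:bierbrauer}
X^{p^s+1}-b^{q-1}X^{q^3+qp^s},\qquad b\in\F_{q^4}^*,
\end{equation}
is planar on $\F_{q^4}$ when $b$ is primitive and $q\equiv1\pmod4$. It is the odd characteristic analogue of an APN binomial of Budaghyan, Carlet and Leander \cite{BCL}. To our knowledge, it has remained open whether these semifields have counterparts for $q\equiv3\pmod 4$, and whether they belong to a larger family.

Both questions are answered affirmatively below, and the isotopy problem for the larger family is solved completely. Write $\bar x=x^q$ and $\Tr(x)=x+\bar x$ for $x\in\F_{q^2}$. Given an automorphism $\rho$ of $\F_{q^2}$ and $a\in\F_{q^2}^*$, define $f_{\rho,a}:\F_{q^2}^2\to\F_{q^2}\times\F_q\times\F_q$ by
\begin{equation}\label{eq:f}
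f_{\rho,a}(x,y)\coloneqq\big(x^{1+\rho}+a\bar y^{1+\rho},\ \Tr(\bar a xy^{\rho}),\ \Tr(x^{\rho}y)\big).
\end{equation}

\begin{theorem}\label{thm:planar}
Let $q$ be odd. If $\rho$ has odd order and $a$ is a nonsquare in $\F_{q^2}$, then $f_{\rho,a}$ is planar. Its polarization is thus a commutative presemifield $\bS_{\rho,a}$ of order $q^4$.
\end{theorem}

The choice $\rho=1$ gives a Dickson semifield. Suppose from now on that $\rho$ has odd order $d\geqslant3$. Then $q=r^d$ for a power $r$ of $p$, and we set
\begin{equation}\label{eq:zeta}
\zeta(\rho,a)\coloneqq a^{(q^2-1)/(r+1)}.
\end{equation}
As $a$ runs over the nonsquares, $\zeta(\rho,a)$ runs over the roots of $X^{(r+1)/2}+1$.

\begin{theorem}\label{thm:isotopy}
Let $\rho,\rho'$ be nontrivial automorphisms of $\F_{q^2}$ of odd order, and let $a,a'$ be nonsquares. Then $\bS_{\rho,a}$ and $\bS_{\rho',a'}$ are isotopic if and only if
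\begin{enumerate}
\item $\rho'\in\{\rho,\rho^{-1}\}$, and
\item $\zeta(\rho,a)$ and $\zeta(\rho',a')$ are conjugate over $\F_p$.
\end{enumerate}
In particular, for $q=p^m$ the number of isotopy classes is
$$\frac12\sum_{\substack{d\mid m\\ d\geqslant3\text{ odd}}}\varphi(d)\,I(p^{m/d}),$$
where $I(r)$ is the number of monic irreducible factors of $X^{(r+1)/2}+1$ over $\F_p$.
\end{theorem}

A \emph{component} of a quadratic map $f:V\to W$ is a composite $\mu\circ f$ with $\mu:W\to\overline{\F}_p$ additive. A map $(g,h):\F_Q^2\to\F_Q^2$ is \emph{biprojective} \cite{GK1} if, for some automorphisms $\sigma,\sigma'$ of $\F_Q$, $g$ is a linear combination of the monomials $x_ix_j^{\sigma}$ and $h$ is a linear combination of the monomials $x_ix_j^{\sigma'}$.

\begin{theorem}\label{thm:new}
Let $\rho$ be nontrivial of odd order, and let $a$ be a nonsquare. Then $\bS_{\rho,a}$ is not isotopic to any of the following.
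\begin{enumerate}
\item A presemifield that is bilinear and of odd dimension over some field.
\item A commutative presemifield whose planar map has a component $xy+cy^{2p^i}$ on $\F_Q^2$, where $c=0$ is allowed, or a component $x^{Q+1}$ on $\F_{Q^2}$.
\item A commutative presemifield whose planar map is biprojective.
\item A presemifield defined by a binomial \eqref{eq:bierbrauer}, unless $\zeta(\rho,a)=-1$.
\end{enumerate}
In particular, for every odd prime $p$ and every multiple $n$ of $4$ that is not a power of $2$, there is a commutative semifield of order $p^n$ that is isotopic to no member of these four classes.
\end{theorem}

The four classes cover all the infinite families of commutative semifields of odd order known to us. The first contains the finite fields and the semifields of \cite{Albert,CM,DY,GK2,ZKW}. The second contains those of \cite{BH,CG,Dickson,Ganley,PW,ZP}, and therefore, by \cite{MP}, also the family of Lunardon, Marino, Polverino, Trombetti and Bierbrauer. The third contains the family of \cite{GK1}, which is defined under the same hypotheses as \eqref{eq:f} and is its closest relative (see Remark \ref{rem:general}).

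Section \ref{sec:prelim} collects the necessary facts on semilinear maps and spaces of tensors. Sections \ref{sec:p1}, \ref{sec:p2} and \ref{sec:p3} contain the proofs of the three theorems. Section \ref{sec:app} gives examples and an application to exceptional planar polynomials.

\begin{center}\textbf{Notation}\end{center}

\begin{itemize}
\item $p$ is an odd prime, $q=p^m$, $L=\F_{q^2}$, and $k=\overline{\F}_p\supset L$.
\item $G$ is the automorphism group of $L$. Its elements are written as exponents, and $\bar\tau$ is the composite of $\tau\in G$ with $x\mapsto\bar x$.
\item $\rho\in G$ has odd order $d$, and $\theta\coloneqq\bar\rho$. Thus $\theta$ has order $2d$, and the fixed fields of $\theta$ and $\rho$ are $\F_r$ and $\F_{r^2}$, where $q=r^d$. Except in Section \ref{sec:p1}, it is assumed that $d\geqslant3$.
\item $V=L^2$ consists of column vectors, and $Z^\dagger$ is the conjugate transpose of a matrix $Z$.
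\item $\Nm_{F'/F}$ is the norm of a field extension, and $\varphi$ is Euler's function.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Semilinear Maps}

To a $\theta$-semilinear bijection $M$ of $V$, attach the quadratic map
$$f_M(v)\coloneqq v(Mv)^\dagger+(Mv)v^\dagger.$$
It takes values in the group of Hermitian $2\times2$ matrices over $L$, which has order $q^4$. Its polarization is
\begin{equation}\label{eq:Z}
v*_Mw=Z+Z^\dagger,\qquad\text{where } Z=Z_M(v,w)\coloneqq v(Mw)^\dagger+w(Mv)^\dagger.
\end{equation}

For $a\in L^*$, let $M_a(x,y)^{\mathsf T}\coloneqq(ay^\theta,x^\theta)^{\mathsf T}$. For $v=(x,y)^{\mathsf T}$,
\begin{equation}\label{eq:matrix}
v(M_av)^\dagger=\begin{pmatrix}\bar axy^\rho&x^{1+\rho}\\ \bar ay^{1+\rho}&x^\rho y\end{pmatrix}.
\end{equation}
The three coordinates of $f_{\rho,a}$ are therefore the entries of $f_{M_a}$ in positions $(1,2)$, $(1,1)$ and $(2,2)$, and the two maps will be identified. The linear map $M_a^{2d}$ has eigenvalues
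\begin{equation}\label{eq:eigen}
\lambda=\Nm_{L/\F_{r^2}}(a)\quad\text{and}\quad\lambda^r,\qquad\text{with }\lambda^r/\lambda=\zeta(\rho,a).
\end{equation}

The next lemma is a special case of the classical description of irreducible semilinear maps; see \cite{KL}.

\begin{lemma}\label{lem:normal}
Let $M$ be a $\theta$-semilinear bijection of $V$ such that $M^{2d}$ has an eigenvalue $\lambda\in\F_{r^2}\setminus\F_r$. If $\Nm_{L/\F_{r^2}}(a)=\lambda$, then $M$ is conjugate to $M_a$ under $\mathrm{GL}_2(L)$.
\end{lemma}

\begin{proof}
Let $e_1$ be an eigenvector of $M^{2d}$ for $\lambda$. Then $e_2=Me_1$ is an eigenvector for $\lambda^r\neq\lambda$, and $Me_2$ is again one for $\lambda$. So $Me_2=be_1$ for some $b\in L^*$, and $M$ is given by $M_b$ in the basis $e_1,e_2$. Moreover, $\Nm_{L/\F_{r^2}}(b)=\lambda$. Replacing $e_1$ by $ce_1$ multiplies $b$ by $c^{\theta^2}/c$, and Hilbert's Theorem 90 provides a $c$ that turns $b$ into $a$.
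\end{proof}

\subsection{The Space of Tensors of a Product}

Semifields have been studied as tensors since \cite{Knuth}, and isotopy invariants defined by matrix ranks appear in \cite{LS}. Here ranks are taken after extending scalars to $k$.

Let $*:V\times V\to W$ be biadditive. Put $E\coloneqq\operatorname{Hom}_{\F_p}(V,k)$, and identify $E\otimes_kE$ with the space of biadditive maps $V\times V\to k$. Define the $k$-subspace
$$\cF(*)\coloneqq\{\mu\circ *\,:\,\mu\in\operatorname{Hom}_{\F_p}(W,k)\}\subseteq E\otimes E.$$
The \emph{support} of a subset of $E\otimes E$ is the smallest subspace $U\subseteq E$ such that the subset lies in $U\otimes E$. The \emph{rank} of a tensor is the dimension of its support. For $\ell,\ell'\in E$, write $\ell\cdot\ell'\coloneqq\ell\otimes\ell'+\ell'\otimes\ell$; this is the polarization of $v\mapsto\ell(v)\ell'(v)$. Since $k$ is algebraically closed of odd characteristic, every symmetric tensor of rank at most $2$ has this form.

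Two elementary facts are needed.
\begin{enumerate}
\item[(F1)] Let $(\alpha,\beta,\gamma)$ satisfy \eqref{eq:isotopy}, and write $\alpha^*\ell=\ell\circ\alpha$. Then $\alpha^*\otimes\beta^*$ maps $\cF(*')$ linearly onto $\cF(*)$. It preserves ranks and acts on supports through $\alpha^*$.
\item[(F2)] One has $\dim_k\cF(*)=\dim_{\F_p}W$ exactly when the induced map $V\otimes_{\F_p}V\to W$ is onto, as is the case for a presemifield. The kernel of this map is the common kernel of the members of $\cF(*)$. Hence two such products with the same space $\cF$ are isotopic.
\end{enumerate}

\section{Proof of Theorem \ref{thm:planar}}\label{sec:p1}

Every element of $\F_q$ is a square in $L$, and so are $c^{1+\rho}$ and $c/\bar c$ for all $c\in L^*$.

Let $M=M_a$, and suppose that $v*_Mw=0$ for some nonzero $v,w\in V$. Put $\delta=\det(v\,|\,w)$. The matrix $Z$ in \eqref{eq:Z} factors as $(v\,|\,w)(Mw\,|\,Mv)^\dagger$, and $\det(Mw\,|\,Mv)=a\delta^\theta$. Consequently,
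\begin{equation}\label{eq:det}
\det Z=\bar a\,\delta^{1+\rho}.
\end{equation}
On the other hand, $Z^\dagger=-Z$ gives $\det Z\in\F_q$. As $\bar a$ is a nonsquare, \eqref{eq:det} forces $\delta=0$.

Thus $w=cv$ with $c\in L^*$, and $Z=s\,v(Mv)^\dagger$ with $s=c+c^\rho$. Here $s\neq0$, since $c^\rho=-c$ would give $c=c^{\rho^d}=-c$. Write $v=(x,y)^{\mathsf T}$. By \eqref{eq:matrix}, the vanishing of the $(1,2)$ entry of $Z+Z^\dagger$ reads
$$s\,x^{1+\rho}+\bar s\,a\,\bar y^{1+\rho}=0.$$
Since $v\ne0$, both $x$ and $y$ are nonzero. Then $a=-(s/\bar s)(x/\bar y)^{1+\rho}$ is a square, which is a contradiction. \qed

\section{Proof of Theorem \ref{thm:isotopy}}\label{sec:p2}

In this section, $M$ is an arbitrary $\theta$-semilinear bijection of $V$, and $\cF=\cF(*_M)$. The map $M$ will be recovered from the tensors of smallest rank in $\cF$.

\subsection{The Tensors of Smallest Rank}

For $\tau\in G$, let $E_\tau$ be the space of those $\ell\in E$ that satisfy $\ell(cv)=c^\tau\ell(v)$ for all $c\in L$. Then $\dim E_\tau=2$ and $E=\bigoplus_\tau E_\tau$. The linear operator $T\ell\coloneqq\ell\circ M$ maps $E_\tau$ onto $E_{\bar\tau\rho}$. Define $\phi$ linearly by
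$$\phi(\ell\otimes\ell')\coloneqq\ell\cdot T\ell'+\ell'\cdot T\ell,$$
and put $\cF_\tau\coloneqq\phi(E_\tau\otimes E_{\bar\tau})$. Note that $\cF_\tau=\cF_{\bar\tau}$.

The additive maps from Hermitian matrices to $k$ are spanned by the maps $H\mapsto H_{ij}^\tau$. The polarization of $(f_M)_{ij}^\tau$ is $\phi(x_i^\tau\otimes x_j^{\bar\tau})$, where $x_1,x_2$ are the coordinates of $V$. Hence $\cF=\sum_\tau\cF_\tau$.

Consider the graph with vertex set $G$ and edges $\{\tau,\tau\rho\}$. It is a disjoint union of cycles of length $d$, and $\tau$ and $\bar\tau$ lie on different cycles because $d$ is odd. Write $\omega\in\cF$ as $\sum\phi(u_\tau)$, with one term $u_\tau\in E_\tau\otimes E_{\bar\tau}$ for each pair $\{\tau,\bar\tau\}$, and let $u_{\bar\tau}$ be the transpose of $u_\tau$. For every $\tau\in G$, the block of $\omega$ in $E_\tau\otimes E_{\tau\rho}$ is $(1\otimes T)u_\tau$. The blocks that do not correspond to edges are zero. In particular,
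\begin{equation}\label{eq:sum}
\cF=\bigoplus_{\{\tau,\bar\tau\}}\cF_\tau,\qquad\dim\cF_\tau=4.
\end{equation}

\begin{proposition}\label{prop:rank}
Every nonzero tensor in $\cF$ has rank at least $4$. The locus of tensors of rank $4$ in $\bP(\cF)$ is the union of the varieties
$$\Sigma_\tau\coloneqq\big\{[\,s\,\phi(\ell\otimes\ell')+t\,\phi(T\ell\otimes T\ell')\,]\big\}\subset\bP(\cF_\tau\oplus\cF_{\tau\rho}),$$
where $\ell\in E_\tau$, $\ell'\in E_{\bar\tau}$ and $(s,t)\in k^2$ are nonzero. Each $\Sigma_\tau$ is a Segre variety $\bP^1\times\bP^1\times\bP^1$ spanning $\bP(\cF_\tau\oplus\cF_{\tau\rho})$.
\end{proposition}

\begin{proof}
Let $\omega\in\cF$ be nonzero. For a cycle $C$, let $\omega_C$ be the part of $\omega$ formed by the blocks on $C$. The rank of $\omega$ is the sum of the ranks of the $\omega_C$, and $\omega_C\neq0$ if and only if $\omega_{\bar C}\neq0$.

Suppose that $\omega_C\neq0$ has rank at most $2$, say $\omega_C=\xi\cdot\eta$. Let $A$ and $B$ be the sets of vertices at which $\xi$ and $\eta$, respectively, have a nonzero component. The diagonal blocks of $\omega_C$ vanish, so $A\cap B=\emptyset$, and the rank is exactly $2$. This proves the first assertion. Moreover, every vertex of $A$ is adjacent to every vertex of $B$. An odd cycle contains no $4$-cycle, so one of the two sets is a single vertex, and the other consists of neighbours of that vertex.

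Now let $\omega$ have rank $4$. Then $\omega=\omega_C+\omega_{\bar C}$ for some $C$, and both parts have rank $2$. By the previous paragraph, $\omega=\phi(u_\tau)+\phi(u_{\tau\rho})$ for some $\tau\in C$, where $u_\tau$ and $u_{\tau\rho}$ have rank at most $1$. If one of them is zero, then $[\omega]\in\Sigma_\tau$. Otherwise, write $u_\tau=\ell\otimes\ell'$ and $u_{\tau\rho}=h'\otimes h$, so that
$$\omega_C=\ell\cdot T\ell'+h'\cdot Th,\qquad\omega_{\bar C}=\ell'\cdot T\ell+h\cdot Th'.$$
Here $\ell\in E_\tau$, both $T\ell'$ and $h'$ lie in $E_{\tau\rho}$, and $Th\in E_{\tau\rho^2}$. These three spaces are distinct, so $\omega_C$ has rank $2$ if and only if $h'$ is proportional to $T\ell'$. Likewise, $\omega_{\bar C}$ has rank $2$ if and only if $h$ is proportional to $T\ell$. This gives the second assertion.

The last assertion holds because, by \eqref{eq:sum}, the map $(u,u')\mapsto\phi(u)+\phi((T\otimes T)u')$ is an isomorphism from $(E_\tau\otimes E_{\bar\tau})^2$ onto $\cF_\tau\oplus\cF_{\tau\rho}$.
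\end{proof}

\subsection{Recovering the Semilinear Map}

\begin{proposition}\label{prop:rigid}
Let $\rho,\rho'\in G$ be nontrivial of odd order. Let $M$ and $M'$ be bijections of $V$ that are semilinear for $\theta=\bar\rho$ and $\theta'=\overline{\rho'}$, respectively. Then $*_M$ and $*_{M'}$ are isotopic if and only if
$$\alpha^{-1}M'\alpha=cM^{\pm1}$$
for some $\alpha\in\Gamma\mathrm{L}_2(L)$, some $c\in L^*$ and some choice of sign.
\end{proposition}

\begin{proof}
Suppose first that $(\alpha,\beta,\gamma)$ is an isotopism from $*_M$ to $*_{M'}$. Objects attached to $M'$ are marked with a prime.

The $\Sigma_\tau$ are the irreducible components of the rank $4$ locus, and the $\cF_\tau$ are the nonzero intersections of the spans of two distinct components. By (F1), $\alpha^*\otimes\beta^*$ therefore maps each $\cF'_\sigma$ onto some $\cF_\tau$. Put $D_\tau\coloneqq E_\tau\oplus E_{\bar\tau}$. The support of $\cF_\tau$ is $D_\tau\oplus D_{\tau\rho}$, and the $D_\tau$ are the nonzero intersections of two distinct supports. Hence $\alpha^*$ permutes the spaces $D_\tau$.

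Let $\cP$ be the set of planes $\Pi=\langle\ell,\ell'\rangle$, where $\ell\in E_\tau$ and $\ell'\in E_{\bar\tau}$ are nonzero and $\tau\in G$. The tensors of rank $4$ in $\cF_\tau$ are the $\phi(\ell\otimes\ell')$. The support of such a tensor is $\Pi\oplus T\Pi$, whose nonzero intersections with the spaces $D_\sigma$ are $\Pi$ and $T\Pi$. It follows that $\alpha^*$ permutes $\cP$, and that
\begin{equation}\label{eq:pairs}
\alpha^*\text{ maps }\big\{\{\Pi,T'\Pi\}:\Pi\in\cP\big\}\text{ onto }\big\{\{\Pi,T\Pi\}:\Pi\in\cP\big\}.
\end{equation}

A nonzero vector lies on more than one plane of $\cP$ exactly when it lies in some $E_\tau$. So $\alpha^*$ permutes the spaces $E_\tau$. In particular, both coordinates of $\alpha$ belong to the same $E_\tau$, which means that $\alpha\in\Gamma\mathrm L_2(L)$.

Let $M''=\alpha^{-1}M'\alpha$. This map is $\theta'$-semilinear, and it acts on $E$ by $T''=\alpha^*T'(\alpha^*)^{-1}$. By \eqref{eq:pairs}, $T''\Pi\in\{T\Pi,T^{-1}\Pi\}$ for all $\Pi\in\cP$. For $\Pi\subset D_1$, the planes $T''\Pi$, $T\Pi$ and $T^{-1}\Pi$ lie in $D_{\rho'}$, $D_\rho$ and $D_{\rho^{-1}}$, respectively. Since $\rho$ and $\rho'$ have odd order, this gives $\rho'=\rho^{\pm1}$. Replacing $M$ by $M^{-1}$ does not affect \eqref{eq:pairs}, so we may assume that $\rho'=\rho$.

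As $D_\rho\neq D_{\rho^{-1}}$, we now have $T''\Pi=T\Pi$ for every $\Pi\in\cP$ contained in $D_1$. The operator $T^{-1}T''$ preserves $E_1$ and each line $\Pi\cap E_1$, so it acts on $E_1$ as a scalar $c$. Applying this to the coordinates of $V$ gives $M''=cM$, and then $c\in L^*$.

Conversely, it must be shown that three operations on $M$ preserve the isotopy class of $*_M$. If $\alpha v=Bv^\tau$ with $B\in\mathrm{GL}_2(L)$, then
$$f_{\alpha M\alpha^{-1}}(\alpha v)=Bf_M(v)^\tau B^\dagger\qquad\text{and}\qquad f_{M^{-1}}(Mv)=f_M(v).$$
This settles conjugation and inversion. For $c_1\in\F_q^*$, one has $f_{c_1M}=c_1f_M$. For $c_2\in\F_{r^2}^*$, one has $c_2^\theta=\bar c_2$, and so
$$Z_{c_2M}(v,w)=\bar c_2Z_M(v,w)=Z_M(v,\bar c_2w).$$
The norms $\Nm_{L/\F_r}(c_1)$ and $\Nm_{L/\F_r}(c_2)$ run over the squares and the $d$-th powers of $\F_r^*$, respectively. Since $d$ is odd, Hilbert's Theorem 90 shows that every $c\in L^*$ has the form $c_1c_2e^{1-\theta}$ with $e\in L^*$. Then $cM=e(c_1c_2M)e^{-1}$, which settles multiplication by scalars.
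\end{proof}

\subsection{Conclusion}

Let $M$ and $M'$ be the semilinear maps defining $\bS_{\rho,a}$ and $\bS_{\rho',a'}$. Let $\lambda,\lambda'$ be as in \eqref{eq:eigen}, and let $\zeta,\zeta'$ be the invariants \eqref{eq:zeta}. Note that
\begin{equation}\label{eq:scalar}
(cM)^{2d}=\Nm_{L/\F_r}(c)\,M^{2d}\qquad(c\in L^*).
\end{equation}

If the two presemifields are isotopic, then Proposition \ref{prop:rigid} gives $\rho'=\rho^{\pm1}$. Comparing ratios of eigenvalues by means of \eqref{eq:scalar} shows that $\zeta'$ is conjugate over $\F_p$ to $\zeta$ or to $\zeta^{-1}=\zeta^r$. In either case it is conjugate to $\zeta$.

Conversely, assume (1) and (2). If $\rho'=\rho^{-1}$, replace $M$ by $M^{-1}$. By Lemma \ref{lem:normal}, this replaces $(\rho,a)$ by $(\rho^{-1},a^{-1})$, which preserves (2). So assume $\rho'=\rho$. Conjugating $M$ by a field automorphism, we may also assume $\zeta'=\zeta$. Then $\lambda'/\lambda\in\F_r^*$, say $\lambda'/\lambda=\Nm_{L/\F_r}(c)$. Since $\zeta\ne1$, we have $\lambda'\notin\F_r$. By \eqref{eq:scalar} and Lemma \ref{lem:normal}, $cM$ is conjugate to $M'$, and Proposition \ref{prop:rigid} gives the isotopy.

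Finally, for each odd divisor $d\geqslant3$ of $m$, the group $G$ contains $\varphi(d)/2$ pairs $\{\rho,\rho^{-1}\}$ of order $d$. This gives the count. \qed

\section{Proof of Theorem \ref{thm:new}}\label{sec:p3}

Proposition \ref{prop:rank} yields three properties of the isotopy class.

\begin{lemma}\label{lem:invariants}
Let $*$ be a presemifield isotopic to $\bS_{\rho,a}$.
\begin{enumerate}
\item[a)] $\cF(*)$ contains no nonzero tensor of rank at most $3$.
\item[b)] $\cF(*)$ has no $3$-dimensional subspace consisting of tensors of rank at most $4$.
\item[c)] If $*$ is bilinear over a field $F$, then its dimension over $F$ is a multiple of $4d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) follows from (F1) and Proposition \ref{prop:rank}. A subspace as in b) would give a projective plane inside some $\Sigma_\tau\cong(\bP^1)^3$. This is impossible, because every morphism $\bP^2\to\bP^1$ is constant.

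For c), decompose $E=\bigoplus_\iota E^\iota$ and $\cF(*)=\bigoplus_\iota\cF^\iota$ according to the embeddings $\iota:F\to k$. Then $\cF^\iota\subseteq E^\iota\otimes E^\iota$, and $\dim_k\cF^\iota$ is the dimension of the presemifield over $F$. Ranks add along this decomposition. By a), the rank $4$ locus thus lies in the disjoint union of the spaces $\bP(\cF^\iota)$.

By Proposition \ref{prop:rank}, the connected components of this locus correspond to the sets $\bigcup_{\tau\in C}\Sigma_\tau$, with $C$ a cycle. Each of them spans a subspace of dimension $4d$, and $\cF(*)$ is the direct sum of these subspaces. Each of these subspaces lies in a single $\cF^\iota$, so $\cF^\iota$ is a direct sum of some of them.
\end{proof}

The binomials are handled by identifying $V$ with $\F_{q^4}$ as an $L$-space.

\begin{lemma}\label{lem:binomial}
Let $\vartheta$ be an automorphism of $\F_{q^4}$ extending $\theta$, let $u\in\F_{q^4}^*$, and put
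$$Mx\coloneqq ux^\vartheta,\qquad g(x)\coloneqq x(Mx)^q+x^q(Mx).$$
Then the polarization of $g$ is isotopic to $*_M$, and $M^{2d}$ has eigenvalues $\pm\lambda$, where $\lambda^2=\Nm_{\F_{q^4}/\F_r}(u)$. If $r\equiv1\pmod4$ and $u$ is a nonsquare in $\F_{q^4}$, then $g$ is planar, and its presemifield is isotopic to some $\bS_{\rho,a}$ with $\zeta(\rho,a)=-1$.
\end{lemma}

\begin{proof}
Here $E_1=\langle x,x^{q^2}\rangle$ and $E_{\bar1}=\langle x^q,x^{q^3}\rangle$. The polarizations of $g,g^q,g^{q^2},g^{q^3}$ are
$$\phi(x\otimes x^q),\quad\phi(x^{q^2}\otimes x^q),\quad\phi(x^{q^2}\otimes x^{q^3}),\quad\phi(x\otimes x^{q^3}),$$
and they form a basis of $\cF_1$. The remaining powers $g^{p^i}$ give the other $\cF_\tau$ in the same way. The first claim now follows from \eqref{eq:sum} and (F2).

The automorphism $\vartheta^d$ restricts to $x\mapsto\bar x$ on $L$, so $\vartheta^{2d}$ is $x\mapsto x^{q^2}$. Thus $\vartheta$ has order $4d$ and fixed field $\F_r$. The $L$-linear map $M^{2d}$ is not scalar, and its square is $\Nm_{\F_{q^4}/\F_r}(u)$. This gives the eigenvalues.

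If $u$ is a nonsquare, then $\lambda^2$ is a nonsquare in $\F_r$, and so $\lambda^{r-1}=-1$. If also $r\equiv1\pmod4$, then $\lambda^{(r^2-1)/2}=-1$. Hence every $a\in L$ with $\Nm_{L/\F_{r^2}}(a)=\lambda$ is a nonsquare and has $\zeta(\rho,a)=-1$. Lemma \ref{lem:normal}, Proposition \ref{prop:rigid} and Theorem \ref{thm:planar} finish the proof.
\end{proof}

The four classes of Theorem \ref{thm:new} can now be excluded.

\emph{Class (1).} This follows from Lemma \ref{lem:invariants}\,c).

\emph{Class (2).} The polarizations of $xy+cy^{2p^i}$ and $x^{Q+1}$ are nonzero and have rank at most $3$. So Lemma \ref{lem:invariants}\,a) applies.

\emph{Class (3).} Let $(g,h):L^2\to L^2$ be planar and biprojective, and let $\sigma$ be the automorphism attached to $g$. If $\sigma=1$, the polarization of $g$ is a nonzero element of $E_1\otimes E_1$, and Lemma \ref{lem:invariants}\,a) applies. If $\sigma\neq1$, the polarizations of $g$, $g^{\sigma^{-1}}$ and $h$ are linearly independent by (F2). They all lie in $E_1\otimes E+E\otimes E_1$, whose members have rank at most $4$. So Lemma \ref{lem:invariants}\,b) applies.

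\emph{Class (4).} Suppose that $\bS_{\rho,a}$ is isotopic to the polarization of \eqref{eq:bierbrauer}. The automorphism $\rho':x\mapsto x^{p^s}$ of $L$ has odd order. It is nontrivial, since otherwise the product would be bilinear of dimension $4$ over $\F_q$, contrary to Lemma \ref{lem:invariants}\,c). As $-1$ is a $(q-1)$-th power in $\F_{q^4}$, there is $u\in\F_{q^4}^*$ with $u^{q-1}=-b^{q(q-1)}$. The $q$-th power of \eqref{eq:bierbrauer} is then $g/u$, where $g$ is as in Lemma \ref{lem:binomial} with $x^\vartheta=x^{qp^s}$. That lemma, Proposition \ref{prop:rigid} and \eqref{eq:scalar} show that the two eigenvalues of $M_a^{2d}$ are opposite. By \eqref{eq:eigen}, $\zeta(\rho,a)=-1$.

For the last assertion, write $n=4m$ and choose an odd divisor $d\geqslant3$ of $m$. The polynomial $X^{(r+1)/2}+1$ has at least two distinct roots, so $a$ can be chosen with $\zeta(\rho,a)\neq-1$. \qed

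\section{Applications, Examples, and Remarks}\label{sec:app}

\begin{example}
The smallest orders are $p^{12}$, where $d=3$ and $r=p$. The isotopy classes then correspond to the irreducible factors of $X^{(p+1)/2}+1$ over $\F_p$.
\begin{itemize}
\item For $p=3$, the polynomial $X^2+1$ is irreducible. There is one class, and it is new.
\item For $p=5$, the factors are $X+1$ and $X^2-X+1$. The first gives a binomial, and the second gives a new class.
\item For $p=7$, the factors are $X^2\pm3X+1$. Both classes are new.
\end{itemize}
More generally, for $12\mid n$ the term $d=3$ in Theorem \ref{thm:isotopy} gives at least $3(p^{n/12}+1)/n$ classes of order $p^n$. At most one of them has $\zeta=-1$.
\end{example}

A polynomial over $\F_Q$ is \emph{exceptional planar} if it is planar on infinitely many finite extensions of $\F_Q$ \cite{CSZ}. It is a \emph{Dembowski--Ostrom polynomial} if all its exponents have the form $p^i+p^j$. The first part of the next result is the standard consequence of the Weil bound, and the second shows that its exponent cannot be raised. The planarity in the second part is essentially a case of \cite{Bierbrauer}; the point is that these semifields have representatives of very small degree.

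\begin{corollary}\label{cor:weil}
Let $p$ be an odd prime.
\begin{enumerate}
\item If $Q$ is a power of $p$, every planar Dembowski--Ostrom polynomial over $\F_Q$ of degree at most $Q^{1/4}$ is exceptional.
\item Let $r\equiv1\pmod4$ be a power of $p$, let $d\geqslant3$ be odd, and put $q=r^d$ and $Q=q^4$. For every nonsquare $u\in\F_Q$, the polynomial
$$g(X)=u^qX^{rq+1}+uX^{q+r},$$
of degree $rQ^{1/4}+1$, is planar on $\F_Q$ and is not exceptional.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $D\geqslant2$ be the degree, and let $B(X,Y)$ be the polarization. Suppose that $B$ has an absolutely irreducible factor over $\F_Q$ other than $X$ and $Y$. By the Weil bound for plane curves \cite{AP}, the number of its $\F_Q$-rational zeros with $xy\neq0$ is at least
$$Q+1-(D-1)(D-2)Q^{1/2}-3D.$$
This is positive for $Q\geqslant D^4$, contradicting planarity.

So there is no such factor over $\F_Q$, nor over $\F_{Q^j}$ for $j$ a large prime. For these $j$, every $\F_{Q^j}$-rational zero of $B$ with $xy\neq0$ lies on two distinct geometric components of $B=0$. Such points form a fixed finite set. For all large primes $j$, those defined over $\F_{Q^j}$ are already defined over $\F_Q$, and so there are none.

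(2) Planarity follows from Lemma \ref{lem:binomial} with $x^\vartheta=x^r$. The polarization of $g$ vanishes at $(X,SX)$ on the curve
$$X^{(r-1)(q-1)}=-u^{1-q}\,\frac{S^q+S^r}{S^{rq}+S}.$$
The denominator is separable and has larger degree than the numerator, so the right-hand side has a simple pole. This Kummer cover is therefore absolutely irreducible. By the Hasse--Weil bound, it has affine points with $XS\neq0$ over every sufficiently large extension of $\F_Q$, and $g$ is not planar on these fields.
\end{proof}

For permutation polynomials, the same argument gives the threshold $Q^{1/4}$, while the constructions over cubic extensions in \cite{DSX,KT} include examples of degree $3Q^{1/3}$. Corollary \ref{cor:weil} does not decide the optimal exponent in that setting.

\begin{remark}\label{rem:general}
The determinant identity \eqref{eq:det} also explains two earlier families. Let $\mathcal N$ be an additive group of $2\times2$ matrices over $L$ of order $q^4$. Assume that no member of $\mathcal N$ has a nonzero square determinant, and that $\mathcal N$ contains no nonzero multiple of a matrix $v(v^\rho)^{\mathsf T}$. The argument of Section \ref{sec:p1} shows that $v\mapsto v(v^\rho)^{\mathsf T}+\mathcal N$ is planar. For $a$ a nonsquare, $\sigma\in G$ and $b\in\F_q^*$, the groups
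$$\left\{\begin{pmatrix}z&t\\0&az^\sigma\end{pmatrix}:z,t\in L\right\}\qquad\text{and}\qquad\left\{\begin{pmatrix}z&t\\ab\bar t&a\bar z\end{pmatrix}:z,t\in L\right\}$$
satisfy both conditions. After applying a field automorphism to one variable, they give the planar maps of Zhou and Pott \cite{ZP} and of G\"olo\u{g}lu and K\"olsch \cite{GK1}, respectively. The family \eqref{eq:f} comes from the group of skew-Hermitian matrices multiplied by a fixed matrix of nonsquare determinant.
\end{remark}

\begin{remark}
The number of classes in Theorem \ref{thm:isotopy} grows more slowly than the roughly $p^{n/4}$ classes of \cite{GK1}. The results above enlarge the list of commutative semifields of odd order, but they do not improve the known growth rate of their number.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Albert} A. A. Albert, \emph{On nonassociative division algebras}, Trans. Amer. Math. Soc. \textbf{72} (1952).

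\bibitem{AP} Y. Aubry and M. Perret, \emph{A Weil theorem for singular curves}, in: Arithmetic, Geometry and Coding Theory (Luminy, 1993), de Gruyter, 1996.

\bibitem{Bierbrauer} J. Bierbrauer, \emph{New semifields, PN and APN functions}, Des. Codes Cryptogr. \textbf{54} (2010).

\bibitem{BCL} L. Budaghyan, C. Carlet and G. Leander, \emph{Two classes of quadratic APN binomials inequivalent to power functions}, IEEE Trans. Inform. Theory \textbf{54} (2008).

\bibitem{BH} L. Budaghyan and T. Helleseth, \emph{New commutative semifields defined by new PN multinomials}, Cryptogr. Commun. \textbf{3} (2011).

\bibitem{CSZ} F. Caullery, K.-U. Schmidt and Y. Zhou, \emph{Exceptional planar polynomials}, Des. Codes Cryptogr. \textbf{78} (2016).

\bibitem{CG} S. D. Cohen and M. J. Ganley, \emph{Commutative semifields, two dimensional over their middle nuclei}, J. Algebra \textbf{75} (1982).

\bibitem{CM} R. S. Coulter and R. W. Matthews, \emph{Planar functions and planes of Lenz--Barlotti class II}, Des. Codes Cryptogr. \textbf{10} (1997).

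\bibitem{Dickson} L. E. Dickson, \emph{On commutative linear algebras in which division is always uniquely possible}, Trans. Amer. Math. Soc. \textbf{7} (1906).

\bibitem{DY} C. Ding and J. Yuan, \emph{A family of skew Hadamard difference sets}, J. Combin. Theory Ser. A \textbf{113} (2006).

\bibitem{DSX} Z. Ding, X. Song and W. Xiong, \emph{A new construction of permutation polynomials over $\F_{q^3}$}, arXiv:2605.15683.

\bibitem{Ganley} M. J. Ganley, \emph{Central weak nucleus semifields}, European J. Combin. \textbf{2} (1981).

\bibitem{GK1} F. G\"olo\u{g}lu and L. K\"olsch, \emph{An exponential bound on the number of non-isotopic commutative semifields}, Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem{GK2} F. G\"olo\u{g}lu and L. K\"olsch, \emph{Commutative semifields from bijections of the Desarguesian plane}, preprint.

\bibitem{Kantor1} W. M. Kantor, \emph{Commutative semifields and symplectic spreads}, J. Algebra \textbf{270} (2003).

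\bibitem{Kantor2} W. M. Kantor, \emph{Finite semifields}, in: Finite Geometries, Groups, and Computation, de Gruyter, 2006.

\bibitem{KL} W. M. Kantor and R. A. Liebler, \emph{Semifields arising from irreducible semilinear transformations}, J. Aust. Math. Soc. \textbf{85} (2008).

\bibitem{KT} R. King and I. Toma\v{s}i\'c, \emph{Difference exceptional covers}, arXiv:2612.48812.

\bibitem{Knuth} D. E. Knuth, \emph{Finite semifields and projective planes}, J. Algebra \textbf{2} (1965).

\bibitem{LS} M. Lavrauw and J. Sheekey, \emph{The BEL-rank of finite semifields}, Des. Codes Cryptogr. \textbf{84} (2017).

\bibitem{MP} G. Marino and O. Polverino, \emph{On isotopisms and strong isotopisms of commutative presemifields}, J. Algebraic Combin. \textbf{36} (2012).

\bibitem{PW} T. Penttila and B. Williams, \emph{Ovoids of parabolic spaces}, Geom. Dedicata \textbf{82} (2000).

\bibitem{ZKW} Z. Zha, G. M. Kyureghyan and X. Wang, \emph{Perfect nonlinear binomials and their semifields}, Finite Fields Appl. \textbf{15} (2009).

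\bibitem{ZP} Y. Zhou and A. Pott, \emph{A new family of semifields with $2$ parameters}, Adv. Math. \textbf{234} (2013).

\end{thebibliography}

\end{document}
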